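\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathsf{M}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\textbf{On the orbital magnetism of closed and open atomic shells:\\ Sharp asymptotics in the tight-binding limit.}}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the zero-field, zero-temperature orbital susceptibility of a non-interacting Fermi gas in a cubic lattice of compactly supported potential wells, as the lattice spacing $R$ tends to infinity. For closed shells, Savoie proved that the susceptibility per cell is the sum of the atomic Larmor and Van Vleck terms up to $\OO(\e^{-cR^{\alpha}})$, $\alpha<1$. We show that the remainder equals $(C+\OO(R^{-1}))R^{2}\e^{-2\kappa R}$, where $-\kappa^2/2$ is the highest occupied level and $C\geq0$ is explicit. Degenerate levels and Coulomb singularities are allowed. We then treat open shells, away from threshold fillings. A partially filled simple level yields a Landau--Peierls correction of order $R^{3}\e^{-\kappa R}$. For a degenerate level the atomic formula can fail altogether: for a $p$-shell, the susceptibility per cell is asymptotic to $R\e^{\kappa R}$ times a positive constant which does not depend on the filling. We also answer Savoie's question on the overlapping of the bands issued from a degenerate level.
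\end{abstract}

\noindent\textbf{MSC-2020 number}: 81Q10, 81Q15, 82B10, 82D40.

\tableofcontents

\section{Introduction \& the main results.}

\subsection{A historical review.}

Since Van Vleck \cite{VV}, the temperature-independent orbital susceptibility of an atom has been written as a diamagnetic (Larmor) term plus a paramagnetic one. In a crystal, tunnelling between atoms produces other terms. Peierls \cite{Pe} found the Fermi-surface contribution of a simple tight-binding band in 1933. In 1956, Kubo and Obata \cite{KO} found the orbital paramagnetism of degenerate, partially filled tight-binding bands. More recently, Ogata \cite{Og} expanded the susceptibility of a single band to first order in the overlap integrals, and noticed that the first order vanishes for a full band. These derivations come without error bounds.

On the rigorous side, Helffer and Sj\"ostrand \cite{HS} justified the Peierls substitution, and the thermodynamic limit of the susceptibility is established in \cite{BS}. Briet, Cornean and Savoie \cite{BCS} computed the zero-temperature limit for a fixed smooth periodic potential, when the Fermi energy lies in a gap or in a single band with a non-degenerate Fermi surface. They deduced the Landau--Peierls formula at low density. The location of the bands for a large lattice spacing was studied by Daumer \cite{Da}.

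The closest work to ours is that of Savoie \cite{Sa}. He considers a $\mathcal{C}^1$ compactly supported well with simple negative eigenvalues, and an integer number of particles per cell. His Theorem 1.1 states that the susceptibility per cell is the Larmor--Van Vleck sum up to $\OO(\e^{-cR^\alpha})$, for every $\alpha<1$. In \cite[Sec. 1.5]{Sa} he indicates the changes needed for degenerate levels which are completely filled.

\subsection{Which questions does this paper address?}

Three questions remain after \cite{Sa}. The first is the true size of the remainder: \cite[Sec. 1.5]{Sa} conjectures that $\alpha=1$ is allowed. The second is the open problem of \cite[Sec. 1.6]{Sa}: do the bands issued from a degenerate level overlap, or does a partial filling lead to an insulator? The third is the behavior of the susceptibility for such a partial filling. There the Fermi energy may meet several crossing bands, a situation not covered by \cite{BCS}, and all these bands collapse as $R\uparrow\infty$.

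\subsection{The setting and the main results.}

Throughout, the single-site potential obeys:
\begin{itemize}
\item[$(\mathscr{A})$] $u\in L^2(\R^3;\R)$ has compact support, and $H_P:=-\frac12\Delta+u$ has a negative eigenvalue.
\end{itemize}
Let $\mathbf{a}(x):=\frac12(-x_2,x_1,0)$ and $V_R:=\sum_{n\in\Z^3}u(\cdot-Rn)$. Define
\[
H_0(b):=\tfrac12(-i\nabla-b\mathbf{a})^2,\qquad H_P(b):=H_0(b)+u,\qquad H_R(b):=H_0(b)+V_R .
\]
Both potentials are uniformly locally $L^2$, hence infinitesimally $H_0(b)$-bounded, see \cite{AHS}. With $\chi$ the indicator function of the cell $(-\frac R2,\frac R2)^3$, the bulk pressure is
\[
P_R(\beta,\mu,b):=R^{-3}\tr\{\chi f_{\beta,\mu}(H_R(b))\chi\},\qquad f_{\beta,\mu}(z):=\beta^{-1}\ln(1+\e^{\beta(\mu-z)}).
\]
For the potentials of \cite{Sa}, this is the thermodynamic limit used there, see \cite{BS}. Given a real number $n_0>0$ of particles per cell, let $\mu_R(\beta)$ solve $\partial_\mu P_R(\beta,\mu,0)=n_0R^{-3}$. We study
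\begin{equation}\label{defX}
\mathcal{X}_R(n_0):=\lim_{\beta\uparrow\infty}(\partial_b^2P_R)(\beta,\mu_R(\beta),0).
\end{equation}
This is the susceptibility of \cite[Thm. 1.1]{Sa}, in units where the prefactor $(q/c)^2$ equals one.

\medskip\noindent\textit{Atomic quantities.} Let $\lambda_1<\dots<\lambda_{l_*}$ be the distinct negative eigenvalues of $H_P$, with multiplicities $m_l$. We fix the last occupied shell $l$ and write
\[
\lambda:=\lambda_l,\quad m:=m_l,\quad \kappa:=\sqrt{-2\lambda},\quad \eps:=\frac{\e^{-\kappa R}}{2\pi R},\quad n_-:=\sum_{j<l}m_j,\quad n_0=n_-+\nu,\quad 0<\nu\leq m.
\]
Let $\Phi_1,\dots,\Phi_m$ be a real orthonormal basis of $\ker(H_P-\lambda)$, and $S$ the reduced resolvent of $H_P$ at $\lambda$. Put $x_\perp:=(x_1,x_2)$ and $L_3:=-i(x_1\partial_2-x_2\partial_1)$. Define the $m\times m$ matrices
\[
L_{aa'}:=\langle\Phi_a,L_3\Phi_{a'}\rangle,\qquad
X_{aa'}:=-\tfrac14\langle\Phi_a,|x_\perp|^2\Phi_{a'}\rangle+\tfrac12\langle L_3\Phi_a,SL_3\Phi_{a'}\rangle .
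\]
Thus $\tr X$ is the sum of the Larmor and Van Vleck contributions of the shell. We denote by $\mathscr{X}_-$ the sum of these traces over the lower shells.

Since $\Phi_a=-g*(u\Phi_a)$ with $g(x):=\e^{-\kappa|x|}/(2\pi|x|)$, one has $\Phi_a(x)=g(x)\{A_a(x/|x|)+\OO(|x|^{-1})\}$, where the \emph{amplitude} $A(\omega)\in\R^m$ is
\[
A_a(\omega):=-\int_{\R^3}\e^{\kappa\omega\cdot y}u(y)\Phi_a(y)\dd y,\qquad|\omega|=1.
\]

\noindent\textit{The hopping matrix.} On $\T^3:=(\R/2\pi\Z)^3$, with its \emph{normalized} measure $\mathrm{d}k$, consider the Hermitian matrix
\[
M(k):=-\sum_{n\in\Z^3,\,|n|=1}\e^{-ik\cdot n}A(-n)A(n)^{T}.
\]
Let $\xi_1(k)\leq\dots\leq\xi_m(k)$ be its eigenvalues and $\psi_a(k)$ orthonormal eigenvectors. Let $\mathsf{P}_E(k)$ be its spectral projection on $(-\infty,E]$, and $\mathcal{N}(E):=\int\tr\mathsf{P}_E(k)\dd k$. Define a positive measure $\mathcal{K}$ on $\R$ by
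\begin{equation}\label{defK}
\int\varphi\dd\mathcal{K}:=\frac14\int_{\T^3}\sum_{a,a'}|\langle\psi_a,L\psi_{a'}\rangle|^2\int_0^1\varphi\big(s\xi_a+(1-s)\xi_{a'}\big)\dd s\dd k .
\end{equation}

We call $E\in\R$ \emph{regular} if for each $k$ there is $w\in\R^3$ such that the quadratic form of $w\cdot\nabla M(k)$ is positive definite on $\ker(M(k)-E)$. Otherwise $E$ is a \emph{threshold}. Bands may cross at a regular energy. A filling $\nu\in(0,m)$ is \emph{regular} if $\nu=\mathcal{N}(E_\nu)$ for a regular energy $E_\nu$. If $E_\nu$ lies in a gap of $\bigcup_k\sigma(M(k))$, we take the middle of that gap.

There are finitely many thresholds (Lemma \ref{thresh}). Hence \emph{all but finitely many fillings are regular}, unless $M(k)$ has a $k$-independent eigenvalue.

Our main result is the following.

\begin{theorem}\label{main}
Suppose $(\mathscr{A})$, and let $\nu$ be equal to $m$ or regular. Then the limit \eqref{defX} exists for $R$ large enough, and the following hold as $R\uparrow\infty$.

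\noindent$\mathrm{(i)}$. If $\nu=m$, then
\[
R^3\mathcal{X}_R(n_0)=\mathscr{X}_-+\tr X+\frac{R^2\e^{-2\kappa R}}{12\pi^2\kappa^2}\Big\{\sum_{j=1}^2|A(\mathbf{e}_j)|^2|A(-\mathbf{e}_j)|^2+\OO(R^{-1})\Big\}.
\]
$\mathrm{(ii)}$. If $\nu$ is regular, then $\mathcal{K}$ has a Lipschitz density $K$ near $E_\nu$, and
\[
R^3\mathcal{X}_R(n_0)=2\pi R\,\e^{\kappa R}\big\{K(E_\nu)+\OO(R^{-1})\big\}.
\]
One has $K(E_\nu)>0$ as soon as $[\mathsf{P}_{E_\nu}(k),L]\neq0$ on a set of positive measure.

\noindent$\mathrm{(iii)}$. If $\nu$ is regular and $L=0$, then $R^3\mathcal{X}_R(n_0)=\mathscr{X}_-+\int\tr\{X\mathsf{P}_{E_\nu}(k)\}\dd k+\OO(R^{-1})$. When $m=1$, which forces $L=0$, one has more precisely
\[
R^3\mathcal{X}_R(n_0)=\mathscr{X}_-+\nu X-\frac{R^3\e^{-\kappa R}}{12(2\pi)^4}\Big\{\int_{\{M=E_\nu\}}\frac{\partial_{1}^2M\,\partial_{2}^2M}{|\nabla M|}\dd\sigma+\OO(R^{-1})\Big\},
\]
where $\mathrm{d}\sigma$ is the Euclidean surface measure.
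\end{theorem}

\begin{remark}[Sharpness of (i)]
Under the assumptions of \cite{Sa}, $\mathscr{X}_-+\tr X$ is the quantity called $\mathscr{X}_P(n_0)$ there. So (i) proves the conjecture $\alpha=1$. The sum in braces is positive for $l=1$, since the maximum principle gives $|\Phi_1|\geq cg$ outside a ball. It is also positive for every shell of a spherically symmetric $u$, by \eqref{radial} below. In these cases the order $R^2\e^{-2\kappa R}$ is exact and the correction is paramagnetic.
\end{remark}

\begin{remark}[Connection with the physics literature]
The density $K$ is the Kubo--Obata expression \cite{KO} for the matrix $M$, and the surface integral is the Landau--Peierls one \cite{Pe}. The term $\nu X$ appears in \cite{Og}. What is new in (ii)--(iii) is their derivation from $H_R(b)$, with error bounds.
\end{remark}

For spherically symmetric wells we can say more, including in cases where $M$ has a constant eigenvalue.

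\begin{theorem}\label{spher}
Suppose $(\mathscr{A})$ and that $u$ is spherically symmetric. Assume that $\ker(H_P-\lambda)$ is a single multiplet of angular momentum $\ell\geq1$, so that $m=2\ell+1$.

\noindent$\mathrm{(i)}$. For $R$ large, any two consecutive Bloch bands issued from $\lambda$ overlap. No partial filling is insulating.

\noindent$\mathrm{(ii)}$. If $\ell=1$, then $|A|^2:=|A(\omega)|^2$ is a positive constant, and for every $\nu\in(0,3)$,
\[
R^3\mathcal{X}_R(n_0)=\frac{\pi}{4|A|^2}R\,\e^{\kappa R}\big(1+\OO(R^{-1})\big).
\]
$\mathrm{(iii)}$. If $\ell\geq2$, then for all but finitely many $\nu\in(0,m)$ there are $c,N>0$ such that, for $R$ large, the limit \eqref{defX} exists and $cR\e^{\kappa R}\leq R^3\mathcal{X}_R(n_0)\leq R^N\e^{\kappa R}$.
\end{theorem}

Let $\mathcal{E}_{R,1}(k)\leq\mathcal{E}_{R,2}(k)\leq\cdots$ be the Bloch eigenvalues of $H_R(0)$, for the conditions $\psi(x+Rn)=\e^{ik\cdot n}\psi(x)$. Together with Theorem \ref{spher} (i), the next statement answers the problem of \cite[Sec. 1.6]{Sa}: the bands issued from a degenerate level neither always overlap nor always separate.

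\begin{theorem}\label{bands}
Suppose $(\mathscr{A})$. Uniformly in $k$, one has $\mathcal{E}_{R,n_-+a}(k)=\lambda+\eps\{\xi_a(k)+\OO(R^{-1})\}$ for $1\leq a\leq m$. If $m=2$ and $R$ is large, the two bands are separated by a gap when $\max_k\det M(k)<0$, and overlap when $\max_k\det M(k)>0$. Each case occurs for some $u\in\mathcal{C}_0^\infty(\R^3)$.
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{main}.}

\noindent\textit{Step 1: Reducing to $m\times m$ matrices.} The exponent $\alpha<1$ of \cite{Sa} comes from spatial cutoffs. We use instead the exact multiple-scattering representation of the resolvent, which goes back to Korringa, Kohn and Rostoker \cite{KR}; see also \cite{KS} for distant wells. The field enters through Mehler's kernel and a twisted convolution on $\Z^3$, in the spirit of \cite{RB,Ne}. The susceptibility is then expressed through one matrix symbol $F$ per shell.

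\noindent\textit{Step 2: Closed shells.} We expand over closed paths on the lattice. The leading correction comes from a round trip to a nearest neighbor, perpendicular to the field.

\noindent\textit{Step 3: Open shells.} The energy contour is now pinched at the Fermi level. We move $k$ into the complex domain, an idea used in \cite{Ge,DGLLR}. Our notion of threshold is inspired by the Mourre theory of G\'erard and Nier \cite{GN}. The deformation does not involve individual bands, and its bounds survive the $R$-dependent corrections to $M$.

\subsection{Discussion on the assumptions.}

Assumption $(\mathscr{A})$ drops the smoothness and the non-degeneracy required in \cite[Thm. 1.1]{Sa}. We keep the compact support, which makes the propagation between wells free. The order of the limits is also that of \cite{Sa}: first $\beta\uparrow\infty$, then $R\uparrow\infty$. For open shells, the results therefore describe temperatures far below the band width $\eps$, and the constants depend on $\nu$.

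\subsection{An open problem.}

Except through Theorem \ref{spher} (iii), we do not treat the fillings which are not regular. The finite exceptional set of that theorem is not identified, and it may contain integers. It would be interesting to determine it for a $d$-shell, together with the exact power of $R$.

\subsection{The content of the paper.}

Sec. \ref{red} contains the reduction. Theorem \ref{main} is proved in Sec. \ref{pmain}, and Theorems \ref{spher} and \ref{bands} in Sec. \ref{pother}. Four technical lemmas are proved in Sec. \ref{app}. From now on $R$ is large, and $c,C,N$ denote positive $R$-independent constants which may change from line to line.

\section{A reduction of the resolvent via multiple scattering.}\label{red}

\subsection{The twisted convolution.}

Let $\phi(x,y):=\mathbf{a}(y)\cdot x$. The magnetic translations $(U_n\psi)(x):=\e^{ib\phi(x,Rn)}\psi(x-Rn)$ commute with $H_0(b)$, and $U_nU_{n'}=\e^{-ibR^2\phi(n,n')}U_{n+n'}$.

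Let $\mathfrak{A}$ be the class of sequences $\mathsf{A}=(\mathsf{A}_n(b))_{n\in\Z^3}$ of bounded operators, $\mathcal{C}^2$ in $b$ on an interval around $0$, such that $\sup_b\|\partial_b^j\mathsf{A}_n\|$ decays faster than any power of $|n|$ for $j\leq2$. A single operator is identified with a sequence supported at $n=0$. Set
\[
(\mathsf{A}\star\mathsf{B})_n:=\sum_{n'+n''=n}\e^{ibR^2\phi(n',n'')}\mathsf{A}_{n'}\mathsf{B}_{n''},\qquad\tau(\mathsf{A}):=\tr\mathsf{A}_0,\qquad\mathsf{A}(k):=\sum_n\e^{-ik\cdot n}\mathsf{A}_n .
\]
The matrices $\pi(\mathsf{A})_{nn'}:=\e^{ibR^2\phi(n,n')}\mathsf{A}_{n-n'}$ satisfy $\pi(\mathsf{A}\star\mathsf{B})=\pi(\mathsf{A})\pi(\mathsf{B})$. Since $\phi(n,-n)=0$,
\begin{equation}\label{cyc}
\tau(\mathsf{A}\star\mathsf{B})=\tau(\mathsf{B}\star\mathsf{A})=\sum_n\tr\mathsf{A}_n\mathsf{B}_{-n}=\int\tr\mathsf{A}(k)\mathsf{B}(k)\dd k
\end{equation}
whenever one factor is summable in trace norm. Products and inverses of sequences always refer to $\star$. We use two facts.

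(a) If $\sum_n\sup_b\|\mathsf{A}_n\|\leq\frac12$, the Neumann series of $(1+\mathsf{A})^{-1}$ converges in $\mathfrak{A}$. Indeed, the phase in a product of $p$ factors is $bR^2\sum_{i<j}\phi(n_i,n_j)$. Differentiate at most twice, multiply by a power of $|n_1+\dots+n_p|$, and bound every $|n_i|$ by the largest one. At most three factors then carry a derivative or a weight, so the $p$-th term is $\OO(p^C2^{-p})$ at fixed $R$.

(b) If $\mathsf{A}(k)$ is invertible for all $k$ at $b=0$, then $\mathsf{A}$ is invertible in $\mathfrak{A}$ on a smaller $b$-interval. To see this, multiply on either side by the Fourier coefficients of the smooth function $\mathsf{A}(k)^{-1}|_{b=0}$, and apply (a).

\subsection{The effective symbol of a shell.}

Put $\lambda_{l_*+1}:=0$ and $d:=\frac18\min_j(\lambda_{j+1}-\lambda_j)$. Define $D_j:=\{|z-\lambda_j|\leq d\}$ and
\[
\mathcal{Z}:=\{\Re z-|\Im z|\leq-d\},\qquad\mathcal{Z}':=\mathcal{Z}\setminus\textstyle\bigcup_j\{|z-\lambda_j|<d/2\}.
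\]
Write $u=vJv$ with $v:=|u|^{1/2}$ and $J(x)\in\{\pm1\}$. With $G:=(H_0(b)-z)^{-1}$, let
\[
Q_n:=\delta_{n0}J+vU_n^*Gv,\qquad W:=Q-Q_0 .
\]
The constructions below apply to each shell. We omit its index and write $D$ for its disc.

\begin{lemma}\label{free}
For $z\in\mathcal{Z}$, $|b|\leq1$ and $j\leq2$, one has $\|\partial_b^jQ_n\|+\|\partial_b^j\partial_zQ_n\|_{1}\leq C\e^{-cR|n|}$, where $\|\cdot\|_1$ is the trace norm. The operators $Gv$ and $vG$ are bounded and $\mathcal{C}^2$ in $b$ in Hilbert--Schmidt norm.
\end{lemma}

\begin{lemma}\label{atom}
There is $b_0>0$ such that the following holds for $|b|\leq b_0$. The inverse $\mathsf{t}:=Q_0^{-1}$ exists on $\mathcal{Z}'$ and is bounded there with two $b$-derivatives. On $D\setminus\sigma(h)$,
\[
\mathsf{t}=r-Y(h-z)^{-1}Y^* .
\]
Here $h(b)$ is a Hermitian $m\times m$ matrix, $Y(b):\mathbb{C}^m\to L^2(\R^3)$, and $r(b,z)$ is holomorphic near $D$. All three are $\mathcal{C}^2$ in $b$ and independent of $R$, and
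\[
Y(0)=Jv(\Phi_1,\dots,\Phi_m),\qquad h(0)=\lambda,\qquad h'(0)=-\tfrac12L,\qquad h''(0)=-X .
\]
Moreover, $\partial_zr$ (in trace norm) and $\tr(\mathsf{t}\,\partial_zQ_0)+\tr(h-z)^{-1}$ are holomorphic near $D$.
\end{lemma}

By (a), we may define for $z\in D$ the sequences of $m\times m$ matrices
\[
\Sigma:=Y^*W(1+rW)^{-1}Y=\OO(\e^{-cR}),\qquad F:=h-z-\Sigma .
\]
Where $F$ is invertible, set $\Theta(b,z):=-\tau(F^{-1}\partial_zF)$. Let $\mathscr{C}_j$ be the positively oriented boundary of $D_j\cap\{|\Im z|\leq\frac{\pi}{2\beta}\}$.

\begin{proposition}\label{reduc}
$\mathrm{(i)}$. The spectrum of $H_R(b)$ does not meet $\mathcal{Z}'$ for $|b|\leq b_0$. For each $k$, the Bloch eigenvalues in $D$ are the zeros of $\det F(k)|_{b=0}$, with multiplicities, and there are $m$ of them.

\noindent$\mathrm{(ii)}$. For $\mu\leq-2d$, the pressure is $\mathcal{C}^2$ near $b=0$. At fixed $R$ and uniformly in such $\mu$,
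\begin{equation}\label{start}
R^3\partial_b^2P_R(\beta,\mu,0)=\sum_{j=1}^{l_*}\frac{i}{2\pi}\oint_{\mathscr{C}_j}f_{\beta,\mu}(z)\,\partial_b^2\Theta_j(0,z)\dd z+o(1),\qquad\beta\uparrow\infty.
\end{equation}
\end{proposition}

\begin{proof}
Write $\Lambda(\mathsf{A}):=\tau(\mathsf{A}^{-1}\partial_z\mathsf{A})$ when $\partial_z\mathsf{A}$ is summable in trace norm. By \eqref{cyc}, $\Lambda(\mathsf{AB})=\Lambda(\mathsf{A})+\Lambda(\mathsf{B})$. If $\mathsf{A}$ and $\mathsf{B}$ factor through $\mathbb{C}^m$, then also $\Lambda(1-\mathsf{AB})=\Lambda(1-\mathsf{BA})$.

Let $\mathcal{V}\psi:=(vU_n^*\psi)_n$. Then $V_R=\mathcal{V}^*J\mathcal{V}$ and $J+\mathcal{V}G\mathcal{V}^*=\pi(Q)$. If $Q$ is invertible, the symmetrized resolvent identity shows that $z\notin\sigma(H_R(b))$ and
\[
G-(H_R(b)-z)^{-1}=G\mathcal{V}^*\pi(Q^{-1})\mathcal{V}G=\sum_nU_n\mathsf{C}U_n^*,\qquad\mathsf{C}:=\sum_nGU_nv(Q^{-1})_nvG .
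\]
The operator $\mathsf{C}$ is trace class, the translates of $\chi$ add up to $1$, and $vG^2U_nv=\partial_zQ_{-n}$. Hence
\begin{equation}\label{lloyd}
\tr\{\chi[(H_R(b)-z)^{-1}-G]\chi\}=-\tr\mathsf{C}=-\Lambda(Q).
\end{equation}
On $\mathcal{Z}'$, $Q=Q_0(1+\mathsf{t}W)$ is invertible by (a), and $\Lambda(Q)$ is bounded with two $b$-derivatives. On $D\setminus\sigma(h)$,
\[
Q=Q_0(1+rW)(1-\mathsf{AB}),\qquad\mathsf{A}:=(1+rW)^{-1}Y,\quad\mathsf{B}:=(h-z)^{-1}Y^*W,
\]
and $1-\mathsf{BA}=(h-z)^{-1}F$. So $Q$ is invertible there when $F$ is, and
\begin{equation}\label{fact}
-\Lambda(Q)=\Theta-\big[\Lambda(Q_0)+\tr(h-z)^{-1}+\Lambda(1+rW)\big].
\end{equation}
The bracket is holomorphic near $D$ by Lemma \ref{atom}.

At $b=0$, the map $\mathsf{A}\mapsto\mathsf{A}(k)$ is multiplicative, and $Q(k)$ is the operator $J+vGv$ of the Bloch fibre. The same computation applies with $\tr\mathsf{A}(k)$ in place of $\tau(\mathsf{A})$. It shows that the trace of the difference of the fibre resolvents is $-\partial_z\ln\det F(k)$ plus a holomorphic function. Comparing residues identifies the eigenvalues with the zeros. There are $m$ zeros by Rouch\'e's theorem on $\partial D$. This proves (i).

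The zeros are thus real and away from $\partial D$. By (b), $F_j$ is invertible on $\mathscr{C}_j$ for $b$ small, depending on $\beta$ and $R$. The function $f_{\beta,\mu}$ is holomorphic outside the half-lines $\{\mu+iy:|y|\geq\pi/\beta\}$. Write $f_{\beta,\mu}(H_R(b))-f_{\beta,\mu}(H_0(b))$ as a Cauchy integral over the $\mathscr{C}_j$ and the wedge $\partial\mathcal{Z}$, and use \eqref{lloyd}. The bracket in \eqref{fact} integrates to zero for each $b$, so the $\mathscr{C}_j$ give the sum in \eqref{start}.

On the wedge, $|f_{\beta,\mu}(z)|\leq C\beta^{-1}\e^{-\beta(\Re z+2d)}$, so its contribution is $o(1)$. Finally, the free pressure is
\[
\beta^{-1}\sum_{p\geq1}\frac{(-1)^{p+1}\e^{p\beta\mu}}{p\,(2\pi p\beta)^{3/2}}\,\frac{p\beta b/2}{\sinh(p\beta b/2)},
\]
whose second $b$-derivative is $o(1)$ as well.
\end{proof}

We also need sharp estimates close to $\lambda$.

\begin{lemma}\label{sigma}
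At $b=0$, uniformly in $|z-\lambda|\leq2/R$, one has for $|n|=1$:
\begin{gather*}
\Sigma_n=\eps\,\e^{R(z-\lambda)/\kappa}A(-n)A(n)^T+\OO(\eps/R),\\
\partial_b\Sigma_n=\OO(R\eps),\qquad\partial_b^2\Sigma_n=-\frac{R^3|n_\perp|^2}{12\kappa}\Sigma_n+\OO(R^2\eps),
\end{gather*}
as well as $\Sigma_n=Y^*W_nY+\OO(\eps^{4/3})$. Moreover, for $j\leq2$,
\[
\partial_b^j\Sigma_0=\OO(R^{3j/2}\eps^2),\qquad\sum_{|n|>1}\e^{|n|}\|\partial_b^j\Sigma_n\|=\OO(\eps^{4/3}).
\]
\end{lemma}

Introduce the exact nearest-neighbor matrix
\begin{equation}\label{defMR}
M_R(k):=-\frac1\eps\sum_{|n|=1}\e^{-ik\cdot n}T_n,\qquad(T_n)_{aa'}:=\iint(u\Phi_a)(x)g(Rn+x-y)(u\Phi_{a'})(y)\dd x\dd y.
\end{equation}
Here $T_n$ is $Y^*W_nY$ at $(b,z)=(0,\lambda)$, so $M_R=M+\OO(R^{-1})$. In what follows,
\[
(\M,\eta)\quad\text{stands for either}\quad(M,R^{-1})\quad\text{or}\quad(M_R,\eps^{1/3}),
\]
and $\xi_a,\mathsf{P}_E,\mathcal{N},\mathcal{K}$ refer to the chosen $\M$. The second choice is only needed for Theorem \ref{spher}.

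Put $z=\lambda+\eps\zeta$, and let $\hat F_j$ be the symbol of $\eps^{-1}\partial_b^jF$ at $b=0$. These symbols are holomorphic in $(k,\zeta)$ for $|\Im k|<1$ and $\zeta$ bounded. On that domain, Lemma \ref{sigma} and Cauchy's estimates in $z$ give
\begin{equation}\label{Fhat}
\begin{gathered}
\hat F_0=\M-\zeta+\OO(\eta),\qquad\hat F_1=-\frac{L}{2\eps}+\OO(R),\qquad\hat F_2=-\frac X\eps+\OO(R^3),\\
\partial_z^i\partial_b^j\Sigma(k)=\OO(R^{i+3j/2}\eps),\qquad i,j\leq2.
\end{gathered}
\end{equation}

\section{Proof of Theorem \ref{main}.}\label{pmain}

\subsection{The bands and the Fermi energy.}\label{fermi}

For real $k$ and $s\in[0,1]$, the matrix $(1-s)(\M-\zeta)+s\hat F_0$ is invertible outside the discs of radius $C\eta$ centered at the $\xi_a(k)$. The number of zeros of its determinant in each component of their union is therefore independent of $s$. With Proposition \ref{reduc} (i), this gives
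\begin{equation}\label{bandas}
\mathcal{E}_{R,n_-+a}(k)=\lambda+\eps\{\xi_a(k)+\OO(\eta)\},\qquad1\leq a\leq m .
\end{equation}

Let $\mathfrak{n}_R(x):=\int\#\{j:\mathcal{E}_{R,j}(k)\leq x\}\dd k$. Put $x_-:=\sup\{x:\mathfrak{n}_R(x)<n_0\}$ and $x_+:=\inf\{x:\mathfrak{n}_R(x)>n_0\}$. As in \cite[Thm. 1.1]{BCS},
\[
\lim_{\beta\uparrow\infty}\mu_R(\beta)=\mathscr{E}_R:=\tfrac12(x_-+x_+).
\]
We recall why. The number of particles $\int(1+\e^{\beta(x-\mu)})^{-1}\mathrm{d}\mathfrak{n}_R(x)$ increases with $\mu$. For large $\beta$, it is less than $n_0$ if $\mu<x_-$ and greater if $\mu>x_+$. If $x_-<\mu<x_+$, it equals $n_0+\e^{-\beta(x_+-\mu)+o(\beta)}-\e^{-\beta(\mu-x_-)+o(\beta)}$, because $x_\pm\in\operatorname{supp}\mathrm{d}\mathfrak{n}_R$. The claim follows.

If $\nu=m$, then $\mathscr{E}_R\leq-3d$, and $\mathscr{E}_R$ lies strictly to the right of $D_l$ and to the left of any later disc. For $l=l_*$ this uses $-d\leq x_+\leq\OO(R^{-2})$. The upper bound follows from a trial function supported in a ball of radius $R/4$ where $V_R=0$.

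If $0<\nu<m$, write $\mathscr{E}_R=\lambda+\eps E_R$. By \eqref{bandas},
\begin{equation}\label{sandw}
\mathcal{N}(E_R-C\eta)\leq\nu\leq\mathcal{N}(E_R+C\eta).
\end{equation}
For a regular filling and $\M=M$, we claim that
\begin{equation}\label{EF}
E_R=E_\nu+\OO(R^{-1}).
\end{equation}
If $E_\nu$ is the middle of a gap, this follows from \eqref{bandas}. Otherwise $\xi_a(k_0)=E_\nu$ for some $a$ and $k_0$. By regularity and first-order perturbation theory, $\xi_a(k_0-sw)<E_\nu<\xi_a(k_0+sw)$ for some $w$ and some small $s>0$. The same holds at the ends of all nearby parallel segments. Since $\xi_a$ is Lipschitz, Fubini's theorem gives $|\mathcal{N}(E)-\nu|\geq c|E-E_\nu|$ near $E_\nu$. Then \eqref{sandw} implies \eqref{EF}.

\subsection{Proof of $\mathrm{(i)}$.}

Take $\mu=\mu_R(\beta)$ in \eqref{start}. On a disc to the right of $\mathscr{E}_R$, $f_{\beta,\mu}\to0$ uniformly. On a disc to the left, $f_{\beta,\mu}(z)\to\mathscr{E}_R-z$ uniformly. In both cases $\mathscr{C}_j$ can be replaced with $\partial D_j$. So empty shells do not contribute, and a full shell contributes
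\[
\Xi:=\partial_b^2\Big|_{b=0}\frac{i}{2\pi}\oint(\mathscr{E}_R-z)\Theta(b,z)\dd z .
\]
Let $B:=(h-z)^{-1}\Sigma$. For $|b|\leq c/R$ and $1/R\leq|z-\lambda|\leq d$, we have $B=\OO(R\e^{-cR})$ and $F=(h-z)(1-B)$. Hence
\[
\Theta=\tr(h-z)^{-1}+\partial_z\sum_{p\geq1}\frac1p\tau(B^p).
\]
The first term integrates to $m\mathscr{E}_R-\tr h(b)$. Shrinking the contour and integrating the second term by parts,
\[
\Xi=\tr X+\frac{i}{2\pi}\oint_{|z-\lambda|=1/R}\sum_{p\geq1}\frac1p\,\partial_b^2\tau(B^p)\Big|_{b=0}\dd z .
\]
On this circle, $\partial_b^j(h-z)^{-1}=\OO(R^{1+j})$. By Lemma \ref{sigma}, the term $p=1$ is $\OO(R^4\eps^2)$, and the terms $p\geq3$ add up to $\OO(R^N\eps^3)$. In $\tau(B^2)=\sum_n\tr B_nB_{-n}$, the indices with $|n|\neq1$ contribute $\OO(R^N\eps^{8/3})$. For $|n|=1$,
\[
B_n=\OO(R\eps),\qquad\partial_bB_n=\OO(R^2\eps),\qquad\partial_b^2B_n=-\frac{R^3|n_\perp|^2}{12\kappa}B_n+\OO(R^3\eps).
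\]
Set $\mathfrak{a}:=\sum_{j=1}^2|A(\mathbf{e}_j)|^2|A(-\mathbf{e}_j)|^2$. Summing over $n=\pm\mathbf{e}_1,\pm\mathbf{e}_2$, we obtain
\[
\frac12\partial_b^2\tau(B^2)=-\frac{R^3\eps^2\mathfrak{a}}{6\kappa}\,\frac{\e^{2R(z-\lambda)/\kappa}}{(z-\lambda)^2}+\OO(R^4\eps^2).
\]
The last fraction has residue $2R/\kappa$, and the circle has length $2\pi/R$. Therefore
\begin{equation}\label{full}
\Xi=\tr X+\frac{R^4\eps^2\mathfrak{a}}{3\kappa^2}+\OO(R^3\eps^2).
\end{equation}
The lower shells have a larger $\kappa$, so their corrections are absorbed in the remainder. As $R^4\eps^2=R^2\e^{-2\kappa R}/(4\pi^2)$, (i) follows. \qed

\subsection{Proof of $\mathrm{(ii)}$.}

\subsubsection{Performing the zero-temperature limit inside the bands.}

We measure regularity by the continuous function
\[
\mathfrak{c}_{\M}(E):=\min_{k}\max_{|w|\leq1}\min\sigma\big(w\cdot\nabla\M(k)+(\M(k)-E)^2\big)\geq0 .
\]

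\begin{lemma}\label{thresh}
For any Hermitian trigonometric polynomial $\M$, the thresholds are the zeros of $\mathfrak{c}_\M$, and they are finite in number.
\end{lemma}

Fix $\rho$, independent of $R$, with $\|\M(k)\|\leq\rho-1$ on $\T^3$. For real $E'$, let $\Gamma^\pm_{E'}$ be the positively oriented triangle with vertices $E'$, $E'\pm3\rho(1+i)$ and $E'\pm3\rho(1-i)$. Put $\mathsf{G}:=(\M-\zeta)^{-1}$ and $\G_0:=\hat F_0^{-1}$. We call \emph{admissible} a finite sum of products of $\mathsf{G}$, $\G_0$ and $k$-periodic matrices holomorphic in $\{|\Im k|<1,\,|\zeta|<7\rho\}$.

\begin{lemma}\label{deform}
There are $c_1,c_2,C>0$ with the following property. Let $|E|\leq\rho$, $0<\gamma\leq\min\{1,\mathfrak{c}_\M(E)\}$ and $\eta\leq c_2\gamma^2$. Put
\[
\mathcal{U}:=\bigcup_{|E'-E|<c_1\gamma}(\Gamma^+_{E'}\cup\Gamma^-_{E'})\setminus\{E'\}.
\]
For each $\zeta\in\mathcal{U}$, the integral over $\T^3$ of any admissible function equals its integral over a cycle $k\mapsto k+iy(k)$, with $|y|\leq\frac12$ and $|\nabla y|\leq C$, on which $\|\mathsf{G}\|+\|\G_0\|\leq C\gamma^{-2}$.
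\end{lemma}

\begin{proof}
Choose a maximizing $w$ at each point of a grid of mesh $c\gamma$, and glue these vectors with a partition of unity. For $c_1$ small, we get a smooth field with $|w|\leq1$, $|\nabla w|\leq C/\gamma$ and
\[
\dot\M+(\M-x)^2\geq\gamma/2\quad\text{for }|x-E|\leq2c_1\gamma,\qquad\dot\M:=w\cdot\nabla\M .
\]
If $\zeta\in\mathcal{U}$ and $|\Re\zeta-E|\geq2c_1\gamma$, then $\operatorname{dist}(\zeta,[-\rho,\rho])\geq c_1\gamma$, and we take $y=0$.

Let now $|\Re\zeta-E|<2c_1\gamma$ and $\Im\zeta>0$. Put $s:=c\gamma$ with $c$ small, and $\mathsf{T}:=\M-\zeta-is\dot\M$. For a unit vector $\psi$,
\[
\|\mathsf{T}\psi\|\geq-\Im\langle\psi,\mathsf{T}\psi\rangle\geq s\big(\gamma/2-\|(\M-\Re\zeta)\psi\|^2\big),
\]
while $\|(\M-\Re\zeta)\psi\|\leq\|(\M-\zeta)\psi\|\leq\|\mathsf{T}\psi\|+Cs$. Distinguishing whether $\|\mathsf{T}\psi\|\leq s$ or not, we get $\|\mathsf{T}\psi\|\geq s\gamma/4$ in both cases. Since $\M(k-isw(k))-\zeta=\mathsf{T}+\OO(s^2)$, it follows that $\|\mathsf{G}\|\leq8/(s\gamma)$ on the cycle $y=-sw$. By \eqref{Fhat}, a similar bound holds for $\G_0$ if $c_2$ is small.

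For $\Im\zeta>1$, both inverses exist on all the cycles $y=-s'w$ with $0\leq s'\leq s$. The two integrals then agree by Stokes' theorem. Both are holomorphic in $\zeta$ down to $\Im\zeta>0$, because for real $k$ the zeros of $\det\hat F_0$ are real. So they agree there too. For $\Im\zeta<0$, take $y=sw$.
\end{proof}

\begin{lemma}\label{zeroT}
Let $\vartheta$ be holomorphic on $\{|\zeta|<7\rho\}\setminus[-\rho,\rho]$ and bounded on $\mathcal{U}$. Put
\[
I_\beta[\vartheta](E'):=\frac{i}{2\pi}\oint f_{\beta,E'}(\zeta)\vartheta(\zeta)\dd\zeta,
\]
along a contour enclosing $[-\rho,\rho]$ within $|\Im\zeta|<\pi/\beta$. As $\beta\uparrow\infty$, this converges uniformly on $|E'-E|<c_1\gamma$. The modulus and the Lipschitz constant of the limit $I[\vartheta]$ are at most $C\sup_{\mathcal{U}}|\vartheta|$.
\end{lemma}

\begin{proof}
As $\vartheta$ is bounded near $E'$, the contour can be deformed into $\Gamma^-_{E'}\cup\Gamma^+_{E'}$. The functions $\ln(1+\e^{-x})$ and $(1+\e^{\pm x})^{-1}$ are bounded on the sector $|\arg x|\leq\pi/4$. Hence $f_{\beta,E'}=E'-\zeta+\OO(\beta^{-1})$ on $\Gamma^-_{E'}$ and $f_{\beta,E'}=\OO(\beta^{-1})$ on $\Gamma^+_{E'}$. This gives the convergence and the first bound. The $E'$-derivative of $I_\beta[\vartheta]$ is the same integral with $(1+\e^{\beta(\zeta-E')})^{-1}$ in place of $f_{\beta,E'}$. The same deformation bounds it uniformly in $\beta$.
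\end{proof}

\subsubsection{Isolating the main contribution.}

Assume the hypotheses of Lemma \ref{deform}, and $|E_R-E|<c_1\gamma$. Let $\G:=\eps F^{-1}$, and let $\G_j$ be the symbol of $\partial_b^j\G$ at $b=0$. For $j=1,2$, the $j$-th derivative of the product $\star$ at $b=0$ acts on symbols as $R^{2j}\{\cdot,\cdot\}_j$, where
\begin{gather*}
\{\mathsf{A},\mathsf{B}\}_1:=\tfrac i2(\partial_1\mathsf{A}\,\partial_2\mathsf{B}-\partial_2\mathsf{A}\,\partial_1\mathsf{B}),\\
\{\mathsf{A},\mathsf{B}\}_2:=-\tfrac14(\partial_1^2\mathsf{A}\,\partial_2^2\mathsf{B}-2\partial_1\partial_2\mathsf{A}\,\partial_1\partial_2\mathsf{B}+\partial_2^2\mathsf{A}\,\partial_1^2\mathsf{B}).
\end{gather*}
Differentiating $F\star\G=\eps$ gives
\begin{equation}\label{G12}
\begin{split}
\G_1&=-\G_0\big(\hat F_1\G_0+R^2\{\hat F_0,\G_0\}_1\big),\\
\G_2&=-\G_0\big(\hat F_2\G_0+2\hat F_1\G_1+2R^2\{\hat F_1,\G_0\}_1+2R^2\{\hat F_0,\G_1\}_1+R^4\{\hat F_0,\G_0\}_2\big).
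\end{split}
\end{equation}
By \eqref{cyc},
\begin{equation}\label{thetaj}
\vartheta_j(\zeta):=\eps\,\partial_b^j\Theta(0,\lambda+\eps\zeta)=\partial_b^j\Big|_{b=0}\int\tr\{\G(k)(1+\partial_z\Sigma(k))\}\dd k .
\end{equation}
The integrand is admissible, so $\vartheta_j$ is bounded on $\mathcal{U}$. The term of the open shell in \eqref{start} equals $\eps I_{\beta\eps}[\vartheta_2]((\mu-\lambda)/\eps)$. The other shells are full or empty. By Lemma \ref{zeroT} and \eqref{full}, the limit \eqref{defX} exists and
\begin{equation}\label{open}
R^3\mathcal{X}_R(n_0)=\mathscr{X}_-+\eps I[\vartheta_2](E_R)+\OO(\eps^2).
\end{equation}

We estimate $\vartheta_2$ on the cycle of Lemma \ref{deform}. There, \eqref{Fhat} may be differentiated in $k$ by Cauchy's estimates, and $\G_0-\mathsf{G}=\OO(\gamma^{-4}\eta)$. From \eqref{G12},
\[
\G_1=\frac{\G_0L\G_0}{2\eps}+\OO(\gamma^{-N}R^2),\qquad\G_2=\frac{\G_0L\G_0L\G_0}{2\eps^2}+\OO(\gamma^{-N}R^2\eps^{-1}).
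\]
Therefore $\eps^2\vartheta_2=\vartheta_K+\OO(\gamma^{-N}\eta)$ on $\mathcal{U}$, where
\[
\vartheta_K(\zeta):=\frac12\int\tr(\mathsf{G}L\mathsf{G}L\mathsf{G})\dd k=\frac14\partial_\zeta\int\tr(\mathsf{G}L\mathsf{G}L)\dd k=2\int\frac{\mathrm{d}\mathcal{K}(x)}{(x-\zeta)^3}.
\]
The last equality uses $\int_0^1(sx+(1-s)x'-\zeta)^{-2}\dd s=(x-\zeta)^{-1}(x'-\zeta)^{-1}$. It shows that $I_\beta[\vartheta_K](E')=\int f''_{\beta,E'}\dd\mathcal{K}$.

Now $f''_{\beta,E'}$ is an approximate identity at $E'$, and $\vartheta_K=\OO(\gamma^{-N})$ on $\mathcal{U}$. By Lemma \ref{zeroT}, $\mathcal{K}$ has the Lipschitz density $K=I[\vartheta_K]$ near $E$. Then \eqref{open} becomes
\begin{equation}\label{quant}
R^3\mathcal{X}_R(n_0)=\eps^{-1}\big\{K(E_R)+\OO(\gamma^{-N}\eta)\big\},\qquad K(E_R)\leq C\gamma^{-N}.
\end{equation}
Taking $\M=M$, $E=E_\nu$ and $\gamma$ fixed, and using \eqref{EF}, we obtain the expansion in (ii).

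Finally, in \eqref{defK}, each pair $\xi_a\neq\xi_{a'}$ spreads its weight uniformly over an interval of length at most $2\rho$. So for almost every $E'$ near $E$,
\begin{equation}\label{lower}
K(E')\geq\frac1{8\rho}\int\|[\mathsf{P}_{E'}(k),L]\|_2^2\dd k,
\end{equation}
with $\|\cdot\|_2$ the Hilbert--Schmidt norm. By regularity, $\det(\M(k)-E)$ is not identically zero, hence it is non-zero almost everywhere. Both sides of \eqref{lower} are thus continuous at $E$, and \eqref{lower} holds for $E'=E$. \qed

\subsection{Proof of $\mathrm{(iii)}$.}

We keep $\M=M$, $E=E_\nu$ and $\gamma$ fixed. If $L=0$, then \eqref{G12} gives $\G_1=\OO(R^2)$ and $\G_2=\eps^{-1}\G_0X\G_0+\OO(R^4)$. Hence $\eps\vartheta_2=\int\tr(X\mathsf{G}^2)\dd k+\OO(R^{-1})$ on $\mathcal{U}$. Applied to this integral, $I_\beta$ takes at $E_\nu$ the value $-\int\tr\{Xf'_{\beta,E_\nu}(M)\}\dd k$, which tends to $\int\tr(X\mathsf{P}_{E_\nu})\dd k$. The first claim follows from \eqref{open}, \eqref{EF} and Lemma \ref{zeroT}.

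Let $m=1$. Then $L=0$ because $\Phi_1$ is real, and $\{\hat F_0,\G_0\}_1=0$ because the symbols are scalar. Thus
\[
\G_1=\OO(R),\qquad\G_2=\eps^{-1}X\G_0^2-R^4\,\mathsf{G}\{M,\mathsf{G}\}_2+\OO(R^3).
\]
Note that $\partial_1\partial_2M=0$. Two integrations by parts in $k_2$ give
\[
\int\partial_1^2M\,\mathsf{G}\,\partial_2^2\mathsf{G}\dd k=-\int\partial_1^2M\,(\partial_2M)^2\mathsf{G}^4\dd k=-\frac13\int\partial_1^2M\,\partial_2^2M\,\mathsf{G}^3\dd k,
\]
and the same holds with the indices exchanged. Moreover, $\partial_\zeta\vartheta_0=\int\G_0^2\dd k+\OO(R\eps)$ by \eqref{thetaj} and \eqref{Fhat}. Consequently, on $\mathcal{U}$,
\[
\eps\vartheta_2=X\,\partial_\zeta\vartheta_0-\frac{R^4\eps}{6}\int\partial_1^2M\,\partial_2^2M\,\mathsf{G}^3\dd k+\OO(R^3\eps).
\]

Consider the first term. By an integration by parts and Proposition \ref{reduc} (i),
\[
I_{\beta\eps}[\partial_\zeta\vartheta_0]\big((\mu-\lambda)/\eps\big)=\int\big(1+\e^{\beta(\mathcal{E}_{R,n_-+1}(k)-\mu)}\big)^{-1}\dd k .
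\]
At $\mu=\mu_R(\beta)$ this tends to $\nu$, since the other bands become full or empty. So the first term contributes exactly $\nu X$ to \eqref{open}.

The second term is mapped by $I_\beta$ to $-\frac1{12}R^4\eps\int\partial_1^2M\,\partial_2^2M\,f''_{\beta,E'}(M)\dd k$. At $E'=E_\nu$, the coarea formula shows that this tends to the surface term of (iii). Replacing $E_\nu$ with $E_R$ costs $\OO(R^3\eps)$, by \eqref{EF} and Lemma \ref{zeroT}. \qed

\section{Proof of Theorems \ref{spher} and \ref{bands}.}\label{pother}

Here and in the proof of Lemma \ref{thresh}, we use the following facts from \cite[Chaps. 2 and 9]{BCR}. The torus is viewed as an algebraic set through $(\cos k_j,\sin k_j)$.
\begin{itemize}
\item Sets defined from polynomial inequalities by first-order formulas are semialgebraic. They are finite unions of smooth semialgebraic manifolds, and in the plane they admit a cylindrical decomposition.
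\item A smooth semialgebraic function on such a manifold has finitely many critical values.
\item (\L ojasiewicz) If $\varphi_1,\varphi_2$ are continuous and semialgebraic on a compact set, and $\varphi_2=0$ wherever $\varphi_1=0$, then $|\varphi_2|^N\leq C|\varphi_1|$ for some $N,C$.
\end{itemize}

\subsection{Proof of Theorem \ref{spher}.}

Let $u$ be spherically symmetric. Consider a multiplet $\Phi_a=\varphi(|x|)\mathcal{Y}_a(x)$, where the $\mathcal{Y}_a$ are harmonic homogeneous polynomials of degree $\ell\geq0$. Outside a ball, $\Phi_a$ is a decaying solution of the free equation. Hence there
\begin{equation}\label{radial}
\Phi_a=c_0\mathcal{Y}_a(\nabla)g,\qquad\text{so that}\qquad A_a(\omega)=c_0(-\kappa)^\ell\mathcal{Y}_a(\omega).
\end{equation}
Uniqueness for the radial differential equation gives $c_0\neq0$. Using $\Phi_a=-g*(u\Phi_a)$ twice in \eqref{defMR}, we get
\[
(T_n)_{aa'}=(-1)^\ell c_0^2\,\big(\mathcal{Y}_a(\nabla)\mathcal{Y}_{a'}(\nabla)g\big)(Rn).
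\]
Thus $T_{-n}=T_n$, and $M_R=-2\eps^{-1}\sum_j\cos k_j\,T_{\mathbf{e}_j}$ is a polynomial in $1/R$ of degree at most $2\ell$.

By rotation invariance, $T_{\mathbf{e}_3}$ is diagonal in a basis of eigenfunctions of $L_3$. For $x_3>0$,
\[
g(x)=(2\pi)^{-2}\int_{\R^2}\e^{ip\cdot x_\perp-\omega_px_3}\,\omega_p^{-1}\dd p,\qquad\omega_p:=\sqrt{\kappa^2+|p|^2}.
\]
Each polynomial $\mathcal{Y}$ of that basis has a definite parity in $x_\perp$. The corresponding eigenvalue of $T_{\mathbf{e}_3}$ is therefore
\[
\pm c_0^2(2\pi)^{-2}\int_{\R^2}|\mathcal{Y}(ip,-\omega_p)|^2\e^{-R\omega_p}\omega_p^{-1}\dd p .
\]
This is not zero, since $\mathcal{Y}(\nabla)g$ does not vanish identically on $\{x_3>0\}$. It is also $\eps$ times a polynomial in $1/R$ of degree at most $2\ell$. Hence
\begin{equation}\label{Tinv}
\text{every eigenvalue of }\eps^{-1}T_{\mathbf{e}_3}\text{ has modulus at least }cR^{-2\ell}.
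\end{equation}

\noindent\textit{Proof of $\mathrm{(i)}$.} Take $\M=M_R$. On the line $k_1=k_2=\frac\pi2$, it takes the values $0$ and $\pm2\eps^{-1}T_{\mathbf{e}_3}$. One of the last two matrices has at least $\ell+1$ negative eigenvalues, and the other has as many positive ones. So every $\xi_a$ vanishes somewhere, $\min\xi_a\leq-cR^{-2\ell}$ for $a\leq\ell+1$, and $\max\xi_a\geq cR^{-2\ell}$ for $a\geq\ell+1$. It follows that $\max\xi_a-\min\xi_{a+1}\geq cR^{-2\ell}$ for all $a\leq2\ell$. This dominates the error $\OO(\eps^{1/3})$ in \eqref{bandas}.

\medskip\noindent\textit{Proof of $\mathrm{(ii)}$.} Take $\mathcal{Y}_a=x_a$. Then $M=2|A|^2\operatorname{diag}(\cos k_1,\cos k_2,\cos k_3)$. The only non-zero entries of $L$ are $L_{12}$ and $L_{21}$, of modulus one. Every energy $E=2|A|^2\cos\theta$ with $0<\theta<\pi$ is regular, with $w_j=-\sin k_j$. As $\mathcal{N}(E)=3(1-\theta/\pi)$, every $\nu\in(0,3)$ is regular. By \eqref{defK},
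\[
K(E)=\frac{1}{2\pi^2|A|^2}\int_0^\theta\!\int_\theta^\pi\frac{\mathrm{d}k_2\dd k_1}{\cos k_1-\cos k_2}.
\]
Substitute $\tan\frac{k_1}2=s\tan\frac\theta2$ and $\tan\frac{k_2}2=t\tan\frac\theta2$. The double integral becomes
\[
\int_0^1\!\int_1^\infty\frac{2\dd t\dd s}{t^2-s^2}=\int_0^1\frac1s\ln\frac{1+s}{1-s}\dd s=\frac{\pi^2}4 .
\]
So $K(E)=1/(8|A|^2)$, and Theorem \ref{main} (ii) gives the result.

\medskip\noindent\textit{Proof of $\mathrm{(iii)}$.} Take $\M=M_R$, write $\mathcal{N}_R$ for its function $\mathcal{N}$, and put $\delta:=1/R$.

\textit{Step 1: The exceptional fillings.} The function $(\delta,E)\mapsto\mathfrak{c}_{M_R}(E)$ is continuous and semialgebraic on $[0,\delta_0]\times[-\rho,\rho]$. For each $\delta$ it has finitely many zeros by Lemma \ref{thresh}, among which the bottom of the spectrum. For $\delta_0$ small, these zeros are continuous semialgebraic functions $\theta_1(\delta),\dots,\theta_q(\delta)$ on $(0,\delta_0]$. The \L ojasiewicz inequality gives
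\begin{equation}\label{loj}
\mathfrak{c}_{M_R}(E)\geq c\big(\delta\min_i|E-\theta_i(\delta)|\big)^N .
\end{equation}
For fixed $k,a,i$, the set $\{\delta:\xi_a(k)\leq\theta_i(\delta)\}$ is a finite union of points and intervals, so its indicator function has a limit as $\delta\downarrow0$. By dominated convergence, $\nu_i:=\lim_{R\uparrow\infty}\mathcal{N}_R(\theta_i(\delta))$ exists. From now on $\nu\notin\{\nu_1,\dots,\nu_q\}$.

\textit{Step 2: The distance to the thresholds.} We claim that $\mathcal{N}_R(E)-\mathcal{N}_R(E')\to0$, uniformly over $E,E'\in[-\rho,\rho]$ with $|E-E'|\leq R^{-2\ell m-1}$. Let $\mathsf{p}(k):=\det(M_R(k)-E)$. Its coefficient of $\e^{imk_3}$ is $\det(-\eps^{-1}T_{\mathbf{e}_3})$, so $\|\mathsf{p}\|_\infty\geq cR^{-2\ell m}$ by \eqref{Tinv}. If $M_R(k)$ has an eigenvalue between $E$ and $E'$, then $|\mathsf{p}(k)|\leq CR^{-1}\|\mathsf{p}\|_\infty$. The measure of this set of $k$ tends to zero uniformly. Indeed, the normalized trigonometric polynomials of bounded degree form a compact set, and each vanishes only on a null set. This proves the claim.

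By the claim and \eqref{sandw}, $\mathcal{N}_R(E_R)\to\nu$. By the claim again, $|E_R-\theta_i(\delta)|>R^{-2\ell m-1}$ for all $i$ and large $R$. In view of \eqref{loj}, we may apply \eqref{quant} with $E=E_R$, $\gamma=R^{-N}$ and $\eta=\eps^{1/3}$. The limit \eqref{defX} thus exists, and
\[
R^3\mathcal{X}_R(n_0)=\eps^{-1}\{K(E_R)+o(1)\},\qquad K(E_R)\leq R^N .
\]

\textit{Step 3: The lower bound on $K(E_R)$.} The cyclic permutation of the axes is a rotation. Its action on the multiplet conjugates $M_R(k)$ to $M_R$ at the permuted $k$, and permutes the three components of the angular momentum. So the integral in \eqref{lower} is the same for the three components. By Schur's lemma, no orthogonal projection other than $0$ and $1$ commutes with all three, and these projections form a compact set. Hence $K(E_R)\geq c|\mathcal{S}_R|$, where $\mathcal{S}_R:=\{k:\mathsf{P}_{E_R}(k)\neq0,1\}$.

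It suffices to bound $|\mathcal{S}_R|$ from below along sequences for which $E_R\to E_\infty$. The matrix
\[
M(k)=-2(-1)^\ell\sum_j\cos k_j\,A(\mathbf{e}_j)A(\mathbf{e}_j)^T
\]
has rank at most $3<m$. If $E_\infty<0$, then $\mathsf{P}_{E_R}(k)\neq1$ for all $k$ and large $R$, so $m|\mathcal{S}_R|\geq\mathcal{N}_R(E_R)\to\nu$. If $E_\infty>0$, then likewise $m|\mathcal{S}_R|\geq m-\nu+o(1)$. Let $E_\infty=0$. The harmonic polynomials $\Re(x_j+ix_3)^\ell$, $j=1,2$, show that $A(\mathbf{e}_1)$ and $A(\mathbf{e}_2)$ are linearly independent. So $M(0,\pi,\frac\pi2)$ has eigenvalues of both signs, and $\mathcal{S}_R$ contains a fixed neighborhood of that point. \qed

\subsection{Proof of Theorem \ref{bands}.}

The expansion is \eqref{bandas}. Let $m=2$. Since $M(k+(\pi,\pi,\pi))=-M(k)$, we have $\min\xi_2=-\max\xi_1$. If $\det M<0$ everywhere, then $\max\xi_1<0$. If $\det M>0$ somewhere, then $\max\xi_1>0$. With \eqref{bandas}, this proves the criterion. We now construct the examples.

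\textit{Step 1: A level made of one $s$-state and one $p$-multiplet.} The eigenvalue $-\frac18$ of $-\frac12\Delta-|x|^{-1}$ is of this type. Choose a radial $u_1\in\mathcal{C}_0^\infty$ whose expectations in the $2s$ and $2p$ states differ. For a small $s_0>0$, the perturbations $\pm s_0u_1$ split the two levels in opposite orders. By norm-resolvent continuity, this remains true if $-|x|^{-1}$ is replaced with a radial $u_2\in\mathcal{C}_0^\infty$ close to it in $L^2+L^\infty$. So the two levels coincide for some $u_0:=u_2+su_1$ with $|s|<s_0$. Call $\lambda<0$ this four-fold eigenvalue, with eigenfunctions $\varphi_0(|x|)$ and $\varphi_1(|x|)x_j$. By \eqref{radial}, every affine function of $\omega$ is the amplitude of an eigenfunction.

\textit{Step 2: Selecting a plane.} We use a transversality argument as in \cite{CdV}. The ten functions $\varphi_0^2$, $\varphi_0\varphi_1x_j$ and $\varphi_1^2x_ix_j$ ($i\leq j$) are linearly independent, by parity and because $\varphi_0(0)\neq0$. Hence $\tilde u\mapsto(\langle\Phi_a,\tilde u\Phi_{a'}\rangle)$ is an isomorphism from some ten-dimensional subspace of $\mathcal{C}_0^\infty$ onto the real symmetric $4\times4$ matrices.

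Consider the matrix of $-\frac12\Delta+u_0+\tilde u$ on its spectral subspace near $\lambda$, in a real orthonormal frame depending smoothly on $\tilde u$. The above isomorphism is its differential at $\tilde u=0$. Let $\mathsf{P}$ be the projection onto any real plane of the eigenspace. By the inverse function theorem, the matrix can be made equal to $\lambda+s(1-\mathsf{P})$ for all small $s>0$. Then $\lambda$ is exactly two-fold. As $s\downarrow0$, its matrix $M$ converges to the one built from the chosen plane. It suffices to find a plane for each strict inequality.

\textit{Step 3: Two planes.} Below, $\alpha_1$ and $\alpha_2$ are non-zero normalization constants. For $A(\omega)=\alpha_1(\omega_1,\omega_2)$, we get $M=2\alpha_1^2\operatorname{diag}(\cos k_1,\cos k_2)$, and $\det M(0)>0$.

Take now $A(\omega)=(\alpha_1(1+\omega_1+\omega_2),\alpha_2\omega_3)$. The two eigenfunctions are orthogonal by parity in $x_3$. Since $A(-\mathbf{e}_1)=A(-\mathbf{e}_2)=0$, only $n=\pm\mathbf{e}_3$ contribute to $M$. For all $k$,
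\[
\det M(k)=-\det\big(A(\mathbf{e}_3),A(-\mathbf{e}_3)\big)^2=-4\alpha_1^2\alpha_2^2<0 .
\]
This completes the proof. \qed

\section{Appendix.}\label{app}

\subsection{Proof of Lemma \ref{free}.}

By Mehler's formula \cite{AHS}, $\e^{-tH_0(b)}$ has the kernel $\e^{ib\phi(x,y)}p_b(t,x-y)$ for $\Re t>0$, where
\begin{equation}\label{mehler}
p_b(t,x):=(2\pi t)^{-3/2}\frac{s}{\sinh s}\exp\Big(-\frac{|x_\perp|^2s\coth s+x_3^2}{2t}\Big),\qquad s:=\frac{bt}2 .
\end{equation}
Let $z\in\mathcal{Z}$ with $\pm\Im z\geq0$. On the ray $t\in\e^{\pm i\pi/4}\R_+$, one has $\Re(tz)\leq-d|t|/\sqrt2$. So $G$ has the kernel $\e^{ib\phi(x,y)}g_b(z;x-y)$, with $g_b:=\int\e^{tz}p_b\dd t$ along this ray.

There, $s/\sinh s$ and $(s\coth s)'$ are bounded with all their derivatives. Also $\Re(t^{-1}s\coth s)\geq c/|t|$, because $\Re\coth(y\pm iy)=\sinh2y/(\cosh2y-\cos2y)\geq c/y$ for $y>0$. Hence $|\partial_b^jp_b|\leq C|t|^{j-3/2}\e^{-c|x|^2/|t|}$, and
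\[
|\partial_b^jg_b(z;x)|\leq C\e^{-c|x|}/|x|,\qquad j\leq3 .
\]
The kernel of $Q_n-\delta_{n0}J$ is
\begin{equation}\label{kernel}
v(x)\,\e^{ib\{\phi(x,y)+R\phi(n,x+y)\}}g_b(z;Rn+x-y)\,v(y).
\end{equation}
Estimating its Hilbert--Schmidt norm gives the first bound. For $n=0$, we use that $\iint|u(x)||u(y)||x-y|^{-2}\dd x\dd y<\infty$, by Young's inequality.

Likewise, for some $c'>0$, the operators $\e^{2c'|x|}Gv$ and $vG\e^{2c'|x|}$ are bounded in Hilbert--Schmidt norm with three $b$-derivatives. Write
\[
\partial_zQ_n=(vG\e^{2c'|x|})(\e^{-2c'|x|}U_n^*\e^{-2c'|x|})(\e^{2c'|x|}Gv).
\]
The middle factor and its first three $b$-derivatives have norm $\OO(\e^{-c'R|n|})$. This gives the trace-norm bound. \qed

\subsection{Proof of Lemma \ref{atom}.}

For $z\in\mathcal{Z}$, $Q_0$ is invertible if and only if $z\notin\sigma(H_P(b))$. In that case, with $G_P:=(H_P(b)-z)^{-1}$,
\begin{equation}\label{BSid}
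G_P=G-Gv\mathsf{t}vG,\qquad vG_P=J\mathsf{t}vG,\qquad\mathsf{t}=J-JvG_PvJ .
\end{equation}
At $b=0$, $\|vGv\|\to0$ as $|z|\to\infty$ in $\mathcal{Z}$, so $\mathsf{t}$ is bounded on $\mathcal{Z}'$. By Lemma \ref{free}, this extends to small $b$, with two derivatives.

Let $\Pi(b)$ be the spectral projection of $H_P(b)$ on $D$. Integrate \eqref{BSid} over $\partial D$, where the term $G$ gives zero. We find that $\Pi$, $H_P(b)\Pi$ and $v\Pi$ are $\mathcal{C}^2$ in norm. In particular, $\Pi$ has rank $m$. View $\Phi=(\Phi_1,\dots,\Phi_m)$ as a map $\mathbb{C}^m\to L^2$, and set
\[
\Psi:=\Pi\Phi(\Phi^*\Pi\Phi)^{-1/2},\quad h:=\Psi^*H_P(b)\Psi,\quad Y:=Jv\Psi,\quad r:=J-Jv(1-\Pi)G_PvJ .
\]
This gives the decomposition of $\mathsf{t}$.

The functions $r$ and $G-(1-\Pi)G_P$ are holomorphic on $|z-\lambda|\leq2d$. On the boundary circle, $r$ is $\mathcal{C}^2$ in $b$. There, $\partial_zr$ and $G-(1-\Pi)G_P$ are continuous in trace norm, by $\partial_z\mathsf{t}=-\mathsf{t}(\partial_zQ_0)\mathsf{t}$ and \eqref{BSid}. Cauchy's formula carries these properties inside. The last assertion of the lemma follows, since $\tr(\mathsf{t}\,\partial_zQ_0)=\tr(G-G_P)$.

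It remains to expand $h$. We have $H_P(b)=H_P-\frac b2L_3+\frac{b^2}8|x_\perp|^2$. The $\Phi_a$ belong to its domain, because they decay exponentially together with their gradients. Pairing $H_P(b)\Psi=\Psi h$ with $\Phi$,
\[
\Phi^*\Psi\,(h-\lambda)=-\tfrac b2(L_3\Phi)^*\Psi+\tfrac{b^2}8(|x_\perp|^2\Phi)^*\Psi .
\]
Since $\Pi\Pi'\Pi=0$, we have $\Phi^*\Psi=1+\OO(b^2)$. The first order in $b$ gives $h'(0)=-L/2$. Differentiating $H_P(b)\Psi=\Psi h$ against test functions gives $(H_P-\lambda)\Psi'(0)=\frac12L_3\Phi+\Phi h'(0)$. As $\Phi^*\Psi'(0)=0$, it follows that $\Psi'(0)=\frac12SL_3\Phi$. The second order in $b$ then gives $h''(0)=-X$. \qed

\subsection{Proof of Lemma \ref{sigma}.}

Let $\kappa_z:=\sqrt{-2z}$, so that $g_0(z;x)=\e^{-\kappa_z|x|}/(2\pi|x|)$. By \eqref{mehler}, $\partial_bp_b=0$ and $\partial_b^2p_b=-\frac1{12}(t|x_\perp|^2+t^2)p_0$ at $b=0$. Hence at $b=0$, $\partial_bg_b=0$ and
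\[
\partial_b^2g_b=-\frac1{12}(|x_\perp|^2\partial_z+\partial_z^2)g_0=-\frac1{12}\Big(\frac{|x_\perp|^2|x|}{\kappa_z}+\frac{|x|^2}{\kappa_z^2}+\frac{|x|}{\kappa_z^3}\Big)g_0 .
\]
For $|z-\lambda|\leq2/R$, one has $\kappa_z=\kappa-(z-\lambda)/\kappa+\OO(R^{-2})$. So for $|n|=1$ and $x,y\in\operatorname{supp}u$,
\[
g_0(z;Rn+x-y)=\eps\,\e^{R(z-\lambda)/\kappa}\e^{-\kappa n\cdot(x-y)}\big(1+\OO(R^{-1})\big).
\]
Each $b$-derivative of the phase in \eqref{kernel} costs $\OO(R|n|)$. Thus at $b=0$ and for $|n|=1$,
\[
W_n=\OO(\eps),\qquad\partial_bW_n=\OO(R\eps),\qquad\partial_b^2W_n=-\frac{R^3|n_\perp|^2}{12\kappa}W_n+\OO(R^2\eps).
\]
For $|n|\geq\sqrt2$, one has $\|\partial_b^jW_n\|\leq CR^2\e^{-(\kappa R-C)|n|}$. Since $\sqrt2>\frac43$, this gives $\sum_{|n|>1}\e^{2|n|}\|\partial_b^jW_n\|=\OO(\eps^{4/3})$.

Now expand $\Sigma=\sum_{p\geq1}Y^*W(-rW)^{p-1}Y$. As $vY(0)=u\Phi$, the term $p=1$ satisfies all the stated estimates, and its entry $n=0$ vanishes. In the norm $\sum_n\e^{|n|}\|\cdot\|$, the $p$-th term and its first two derivatives are bounded by $p^4R^4(C\eps)^p$. The terms $p\geq2$ are therefore negligible, except for the entry $n=0$ of the term $p=2$. That entry is $-\sum_nY^*W_nrW_{-n}Y$. It carries no twisting phase, so its $j$-th derivative is $\OO(R^{3j/2}\eps^2)$. \qed

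\subsection{Proof of Lemma \ref{thresh}.}

If $\mathfrak{c}_\M(E)>0$, restriction to $\ker(\M(k)-E)$ shows that $E$ is regular. Conversely, suppose that $w\cdot\nabla\M(k)$ is positive definite on this kernel. Then $sw\cdot\nabla\M(k)+(\M(k)-E)^2>0$ for small $s>0$, by a Schur complement. By compactness of $\T^3$, a regular $E$ thus has $\mathfrak{c}_\M(E)>0$.

For the finiteness we use the stratification idea of \cite{GN}. For $1\leq j\leq m$, the set $\{(k,E):\dim\ker(\M(k)-E)=j\}$ is semialgebraic, hence a finite union of smooth semialgebraic manifolds. On each of them, the coordinate $E$ has finitely many critical values. Let $E$ be none of these values, and let $\ker(\M(k)-E)\neq\{0\}$. Then a smooth curve $s\mapsto(k(s),E+s)$ passes through $(k,E)$ inside one of the manifolds. Along it the kernel has constant dimension, so its orthogonal projection $\mathsf{P}(s)$ is smooth. Differentiating $(\M(k(s))-E-s)\mathsf{P}(s)=0$ gives $\mathsf{P}(0)\,(k'(0)\cdot\nabla\M(k))\,\mathsf{P}(0)=\mathsf{P}(0)$. So $E$ is regular. \qed

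\end{document}
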